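\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
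\newcommand{\tube}{\mathbf{t}}

\begin{document}

\title{Minimal tilting modules and semibricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
Angeleri H\"ugel and Cao determined which large tilting modules over a tame hereditary algebra are minimal: they are the ones with a Pr\"ufer summand. We give a short proof of this theorem that avoids the combinatorics of wings. The contribution of each tube to the tilting class is captured by one finite dimensional module, and if this module is chosen as small as possible, its summands form a semibrick. The corresponding universal localization and the description of the minimal cotilting modules are recovered as well.

\smallskip

\noindent{\bf Keywords.} Minimal tilting modules. Semibricks. Universal localization. Minimal cotilting modules. Tame hereditary algebras.
}

\section{Introduction}

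Localization is one of the main sources of infinitely generated tilting modules, the prototype being the abelian group $\mathbb Q\oplus\mathbb Q/\mathbb Z$. Over a hereditary ring $R$, each injective universal localization $R\to R'$ yields a tilting module $R'\oplus R'/R$. By \cite{AMV}, the tilting modules obtained in this way are characterized, up to equivalence, by the existence of a minimal left approximation of $R$, and they are accordingly called \emph{minimal}. The dual notion for cotilting modules was developed in \cite{AH}.

Over a finite dimensional tame hereditary algebra, the large cotilting modules were classified by Buan and Krause \cite{BK}, and the large tilting modules by Angeleri H\"ugel and S\'anchez \cite{AS2}. The latter form a list $T_{(Y,P)}$, where $Y$ is a finite dimensional regular module of a special shape, called a branch module, and $P$ indexes the tubes that contribute a Pr\"ufer summand. It follows from \cite[Corollary 5.10]{AS2} that $T_{(Y,\emptyset)}$ is never minimal. Angeleri H\"ugel and Cao completed the picture by proving that $T_{(Y,P)}$ is minimal if and only if $P\neq\emptyset$ \cite[Theorem 3.14]{AC}. They write down generators of a wide subcategory in terms of the wings occupied by $Y$. An induction on wings with nested case distinctions shows that this subcategory is not too large, and a second case analysis shows that it is large enough.

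The purpose of this note is to prove their theorem (Theorem~\ref{main}) without locating the summands of $Y$. When $P\ne\emptyset$, the tilting class is defined by the conditions $\Ext^1_R(M_\lambda,-)=0$, with one finite dimensional module $M_\lambda$ for each tube. Such a condition does not change when $M_\lambda$ is replaced by the kernel of an endomorphism of square zero. We may therefore assume that $\End_R M_\lambda$ has no non-zero nilpotent elements, so that it is a product of division rings. The tilting class is then defined by a semibrick, and iterated universal extensions of $R$ by this semibrick give the minimal approximation. We also give a short argument for $P=\emptyset$, and we deduce the results of \cite{AC} on localization (Corollary~\ref{loc}) and on cotilting modules (Theorem~\ref{main2}). The results of \cite{AC} on ring extensions are independent of these and are not discussed here.

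The tools have well-known precedents. The passage to a semibrick (Lemma~\ref{brick}) is a dual variant of Ringel's proof, by iterated endotops, that a torsion class generated by one module is generated by a semibrick \cite[Theorem 2.3 and Proposition 5.5]{Ri}. Torsion classes generated by semibricks are studied in \cite{AP}, and their connection with cosilting modules in \cite{ASe}. Universal extensions go back to Bongartz \cite{Bo}, and Geigle and Lenzing \cite{GL} use them to construct reflections onto perpendicular categories. Our contribution is the observation that, applied tube by tube, these tools replace all of the combinatorics in \cite{AC}.

Section 2 fixes terminology and states the general results that we quote. Section 3 recalls the classification from \cite{AS2} and contains the proofs. No result proved in \cite{AC} is used.

\section{Preliminaries}

\subsection{Notation}

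Let $R$ be a finite dimensional hereditary algebra over an arbitrary field $k$, and let $D=\Hom_k(-,k)$. Modules are right modules unless we say otherwise. They form the category $\Mod R$, and the finite dimensional ones form $\fmod R$. For a class of modules $\mc C$, the symbols $\add\mc C$, $\Add\mc C$ and $\Prod\mc C$ stand for the direct summands of finite sums, of arbitrary sums, and of products of modules in $\mc C$. The modules generated and cogenerated by $\mc C$ form $\Gen\mc C$ and $\Cogen \mc C$. We set
\[
\mc C^{\perp_0}=\{X\mid \Hom_R(\mc C,X)=0\},\qquad
\mc C^{\perp_1}=\{X\mid \Ext^1_R(\mc C,X)=0\},
\]
and $\mc C^{\perp}=\mc C^{\perp_0}\cap\mc C^{\perp_1}$. The classes ${}^{\perp_0}\mc C$ and ${}^{\perp_1}\mc C$ are defined using the other variable.

\begin{rem}\label{basic}
(1) Every class ${}^{\perp_1}\mc C$ is closed under extensions and direct sums, and also under submodules because $R$ is hereditary. By Eklof's Lemma \cite[3.1.2]{GT}, it contains the union of a chain $0=X_0\subseteq X_1\subseteq\cdots$ whenever it contains all $X_{n+1}/X_n$.

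(2) Suppose that $\Ext^1_R(Z,Z^{(I)})=0$ for all sets $I$, and let $X$ be any module. A $k$-basis $I$ of $\Ext^1_R(Z,X)$ defines a \emph{universal extension}
\[
0\to X\to X'\to Z^{(I)}\to 0 .
\]
The connecting map $\Hom_R(Z,Z^{(I)})\to\Ext^1_R(Z,X)$ is onto, so $X'\in Z^{\perp_1}$. If $X$ and $Z$ are finite dimensional, then so is $X'$.
\end{rem}

\begin{defn}
A \emph{brick} is a module in $\fmod R$ whose endomorphism ring is a division ring. A \emph{semibrick} is a possibly infinite set of bricks with no non-zero maps between distinct members. A subcategory of $\fmod R$ is \emph{wide} if it is closed under kernels, cokernels and extensions.
\end{defn}

The simple objects of a wide subcategory $\mc M$, taken up to isomorphism, form a semibrick $\mc B$. They filter every object of $\mc M$, so $\mc B^{\perp_1}=\mc M^{\perp_1}$.

\subsection{Ring epimorphisms}\label{epi}

A ring epimorphism $R\to R'$ is \emph{pseudoflat} if $\Tor_1^R(R',R')=0$. For a set $\mc B\subseteq\fmod R$, let $R\to R_{\mc B}$ be the universal localization at the projective resolutions of the modules in $\mc B$ \cite[Chapter 4]{Sch1}. It is a pseudoflat ring epimorphism, and restriction of scalars identifies $\Mod R_{\mc B}$ with $\mc B^\perp$. Thus $R\to R_{\mc B}$ is the \emph{$\mc B^\perp$-reflection} of $R$. This means that it is the unique homomorphism $R\to E$, up to isomorphism, such that $E\in\mc B^\perp$ and $\Hom_R(E,Z)\to\Hom_R(R,Z)$ is bijective for all $Z\in\mc B^\perp$.

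\subsection{Tilting theory}

A module $T$ is \emph{tilting} if $\Gen T=T^{\perp_1}$. Tilting modules with the same \emph{tilting class} $\Gen T$ are \emph{equivalent}, and $T$ is \emph{large} if its equivalence class has no finite dimensional member. Every tilting module satisfies
\begin{equation}\label{add}
\Add T=\Gen T\cap{}^{\perp_1}(\Gen T)
\end{equation}
and admits an exact sequence
\begin{equation}\label{approx}
0\to R\xrightarrow{\ f\ } T_0\to T_1\to 0\qquad\text{with } T_0,T_1\in\Add T.
\end{equation}
For any such sequence, $f$ is a left $\Add T$-approximation and $T_0\oplus T_1$ is a tilting module equivalent to $T$. Dually, a left module $C$ is \emph{cotilting} if $\Cogen C={}^{\perp_1}C$, and two cotilting modules are equivalent precisely when they have the same class $\Prod C$.

\begin{defn}[\cite{AMV,AH}]
(1) A tilting module $T$ is \emph{minimal} if in (\ref{approx}) one can take $f$ \emph{left minimal}, that is, such that every $\theta\in\End_R T_0$ with $\theta f=f$ is invertible.

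(2) A cotilting module $C$ is \emph{minimal} if there is an exact sequence $0\to C_1\to C_0\to DR\to 0$ with $C_0,C_1\in\Prod C$ such that $\Hom_R(C_0,C_1)=0$ and $\Cogen C\cap{}^{\perp_0}C_1$ is closed under products, coproducts, kernels and cokernels.
\end{defn}

A tilting module is isomorphic to its projective resolution in the derived category, so (1) agrees with the definition of minimal silting used in \cite{AC}. We quote two general results, which also form the starting point of \cite{AC}. The first is needed only for the case $P=\emptyset$, and the second only for cotilting modules.

\begin{thm}\label{known}
{\rm (1)} If $T$ is a minimal tilting module, then $\Gen T=\mc M^{\perp_1}$ for some wide subcategory $\mc M$ of $\fmod R$.

{\rm (2)} The assignment $T\mapsto DT$ is a bijection from equivalence classes of tilting right modules to equivalence classes of cotilting left modules. Moreover, $T$ is minimal if and only if $DT$ is minimal.
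\end{thm}

In (1), the module $T$ is equivalent to $R_{\mc M}\oplus R_{\mc M}/R$ by \cite[Theorem 5.8 and Corollary 5.17]{AMV} and \cite[Theorem 6.1]{KS}, and its tilting class is computed in \cite[Corollary 4.13]{AS1} and \cite[Theorem 2.6]{Sch2}. For (2), see \cite[Appendix]{AS2} and \cite[Section 4]{AH}.

\section{Minimal tilting modules over tame hereditary algebras}

From now on, $R$ is indecomposable and of tame (infinite) representation type.

\subsection{Preliminaries on tame hereditary algebras}

We write $\p$, $\tube$ and $\q$ for the indecomposable preprojective, regular and preinjective modules in $\fmod R$, and $\tube=\bigcup_{\lambda\in\mathbb X}\tube_\lambda$ for the partition into tubes. Each module in $\tube$ has the form $S[m]$, where the quasi-simple module $S$ is its regular socle and $m$ is its regular length. The union of the chain $S[1]\subset S[2]\subset\cdots$ is the \emph{Pr\"ufer module} $S[\infty]$. The \emph{adic modules} are the duals of the Pr\"ufer modules. The following facts are standard, see \cite{DR,ARS}.

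\begin{itemize}
\item[(a)] The class $\add\p$ is closed under submodules, and $\add\tube$ and all $\add\tube_\lambda$ are wide. There are no non-zero maps between different tubes, and $\Hom_R(\tube,\p)=0=\Ext^1_R(\p,\tube)$.
\item[(b)] Let $X\in\p$. For all but finitely many $X'\in\p$ we have $\Hom_R(X,X')\ne0$ and $\Ext^1_R(X,X')=0$. Further, $\Ext^1_R(\tau^-X,X)\neq0$, so $\p^{\perp_1}$ contains no module from $\p$.
\item[(c)] Let $S$ be quasi-simple in a tube of rank $r$. For $m>r$ there is an exact sequence $0\to S[r]\to S[m]\to S[m-r]\to0$. Moreover, $\Hom_R(X,S[r])\ne0$ for all $X\in\p$.
\end{itemize}

For the last assertion, recall that $X$ has a non-zero map to some quasi-simple module of each tube. All quasi-simples in the tube of $S$ are regular composition factors of $S[r]$, and $\Hom_R(X,-)$ is exact on $\add\tube$ by (a).

\subsection{Classification of tilting modules}

A \emph{branch module} is a multiplicity-free module $Y\in\add\tube$ with $\Ext^1_R(Y,Y)=0$ such that, for each summand $S[m]$ of $Y$, exactly $m$ indecomposable summands of $Y$ are regular subquotients of $S[m]$. The last condition will play no role below.

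Given a branch module $Y$ and a subset $P\subseteq\mathbb X$, consider the quasi-simples in the tubes indexed by $P$. Adding the regular composition factors of $Y$ gives a set $\mc V$, and removing those of $\tau^-Y$ gives a set $\mc U$. Let $\mathbf L$ be the Lukas tilting module, whose tilting class is $\p^{\perp_1}$, and put
\[
T_{(Y,P)}=Y\oplus(\mathbf L\otimes_RR_{\mc V})\oplus\bigoplus_{S\in\mc U}S[\infty].
\]

\begin{thm}[{\cite[Theorems A, B and 2.7]{AS2}}]\label{class}
The modules $T_{(Y,P)}$ represent the equivalence classes of large tilting modules. For $T=T_{(Y,P)}$ and $\mc S={}^{\perp_1}(\Gen T)\cap\fmod R$, the following hold.
\begin{itemize}
\item[\rm(1)] $\Gen T=\mc S^{\perp_1}$, and $\mc S=\add(\p\cup\tube')$ where $\tube'=\mc S\cap\tube$.
\item[\rm(2)] $\mathbf L\otimes_RR_{\mc V}$ lies in $\tube^{\perp_0}$.
\item[\rm(3)] $\mc U\neq\emptyset$ if and only if $P\ne\emptyset$.
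\end{itemize}
\end{thm}

The first equality in (1) is the finite type theorem of Bazzoni and Herbera \cite{BH}. We keep the notation $T$, $\mc S$, $\tube'$ for the rest of the paper. By Remark~\ref{basic}(1), the class $\mc S$ is closed under submodules and extensions, and it contains the finite dimensional submodules of all modules in $\Add T$.

\begin{lem}\label{embed}
Every $N\in\tube'$ embeds in a direct sum of copies of the module $Y\oplus\bigoplus_{S\in\mc U}S[\infty]$.
\end{lem}

\begin{proof}
Form the universal extension $0\to N\to N'\to T^{(I)}\to0$. Then $N'\in\Gen T$, and both end terms lie in ${}^{\perp_1}(\Gen T)$. So $N'\in\Add T$ by (\ref{add}), and $N$ embeds in a direct sum of copies of $T$. The components of this embedding in $\mathbf L\otimes_RR_{\mc V}$ vanish by Theorem~\ref{class}(2).
\end{proof}

We first treat the case $P=\emptyset$. The result is due to Angeleri H\"ugel and S\'anchez \cite[Corollary 5.10]{AS2}, whose argument also ends with Bongartz's construction. We reach that step without examining the torsion parts of $T_0$ and $T_1$.

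\begin{prop}\label{empty}
If $P=\emptyset$, then $T$ is not minimal.
\end{prop}

\begin{proof}
Suppose that $T$ is minimal. By Theorem~\ref{known}(1), there is a semibrick $\mc B$ with $\Gen T=\mc B^{\perp_1}$. Then $\mc B\subseteq\mc S$, so $\mc B\subseteq\p\cup\tube'$. By (b), the set $\mc B_0=\mc B\cap\p$ is finite, and again by (b) we can pick $X\in\p\cap\mc B_0^{\perp_1}$. Form the universal extension
\[
0\to X\to X'\to Y^n\to0,\qquad X'\in Y^{\perp_1}.
\]
Since $\mc U=\emptyset$, Lemma~\ref{embed} and Remark~\ref{basic}(1) give $X'\in(\tube')^{\perp_1}$. Also $X'\in\mc B_0^{\perp_1}$, because this holds for both end terms. Hence $X'$ lies in $\mc B^{\perp_1}=\Gen T\subseteq\p^{\perp_1}$, and by (b) it has no preprojective summand. But $X'\in\mc S$, as $X$ and $Y$ belong to $\mc S$. Therefore $X'$ is regular. Then so is the kernel $X$ of $X'\to Y^n$, a contradiction.
\end{proof}

\subsection{Minimal tilting modules}

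Assume now that $P\neq\emptyset$. For a tube $\tube_\lambda$ of rank $r$, let $M_\lambda$ be the direct sum of the finitely many modules in $\tube'\cap\tube_\lambda$ of regular length at most $r$. These modules determine the tilting class.

\begin{lem}\label{tubes}
$\Gen T=\bigcap_{\lambda\in\mathbb X}M_\lambda^{\perp_1}$.
\end{lem}

\begin{proof}
The inclusion $\subseteq$ holds because $M_\lambda\in\mc S$. Conversely, let $Z$ belong to the intersection. By Theorem~\ref{class}(1), we have to show that ${}^{\perp_1}Z$ contains $\tube'$ and $\p$.

Let $S[m]\in\tube'$ lie in a tube $\tube_\lambda$ of rank $r$. If $m\le r$, then $S[m]$ is a summand of $M_\lambda$. If $m>r$, then by (c) it is an extension of $S[m-r]$ by $S[r]$. Both are submodules of $S[m]$ and hence belong to $\tube'$. Induction on $m$ gives $\tube'\subseteq{}^{\perp_1}Z$.

Since $P\ne\emptyset$, the module $T$ has a Pr\"ufer summand $U[\infty]$. Thus $U[r]\in\tube'$, where $r$ is the rank of the tube of $U$. By (c), every non-zero $X\in\add\p$ admits a non-zero map $g\colon X\to U[r]$. Its image lies in ${}^{\perp_1}Z$, being a submodule of $U[r]$. Its kernel lies in $\add\p$, and so in ${}^{\perp_1}Z$ by induction on the dimension of $X$. Hence $X\in{}^{\perp_1}Z$.
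\end{proof}

The next lemma takes the place of the combinatorial part of \cite{AC}.

\begin{lem}[cf.~{\cite[Proposition 5.5]{Ri}}]\label{brick}
For every $M\in\add\tube_\lambda$ there is a finite semibrick $\mc B\subseteq\tube_\lambda$ with $\mc B^{\perp_1}=M^{\perp_1}$.
\end{lem}

\begin{proof}
Among the modules $N\in\add\tube_\lambda$ with $N^{\perp_1}=M^{\perp_1}$, choose one of least dimension. Let $g\in\End_RN$ satisfy $g^2=0$, and put $K=\Ker g\in\add\tube_\lambda$. Then
\[
K\subseteq N\qquad\text{and}\qquad N/K\cong\Img g\subseteq K .
\]
By Remark~\ref{basic}(1), the first inclusion gives $N^{\perp_1}\subseteq K^{\perp_1}$ and the second gives $K^{\perp_1}\subseteq N^{\perp_1}$. The choice of $N$ forces $K=N$, that is, $g=0$.

So the finite dimensional algebra $\End_RN$ has no non-zero nilpotent elements. By the Wedderburn--Artin Theorem, it is a product of division rings. This says that the indecomposable summands of $N$ form a semibrick.
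\end{proof}

\begin{cons}\label{cons}
For each $\lambda\in\mathbb X$, let $\mc B_\lambda\subseteq\tube_\lambda$ be a semibrick with $\mc B_\lambda^{\perp_1}=M_\lambda^{\perp_1}$, and set $\mc B=\bigcup_{\lambda\in\mathbb X}\mc B_\lambda$. By (a), $\mc B$ is a semibrick and $R\in\mc B^{\perp_0}$. By Lemma~\ref{tubes}, $\Gen T=\mc B^{\perp_1}$.
\end{cons}

The proof of Lemma~\ref{brick} shows how to compute $\mc B_\lambda$: start from $M_\lambda$ and pass to the kernel of a non-zero endomorphism of square zero for as long as there is one.

\begin{exmp}
Let $\tube_\lambda$ have rank $3$, with quasi-simples $S_1$, $S_2=\tau^-S_1$ and $S_3=\tau^-S_2$. Take $Y=S_1$ and $P=\{\lambda\}$. Then $\mc U=\{S_1,S_3\}$, and by Lemma~\ref{embed} the set $\tube'$ consists of all $S_1[m]$ and $S_3[m]$. Discarding the summands of $M_\lambda$ that embed in other summands leaves $S_1[3]\oplus S_3[3]$. The map $S_1[3]\to S_3\subset S_3[3]$ reduces this to $S_1[2]\oplus S_3[3]$, and the epimorphism $S_3[3]\to S_1[2]$ reduces it further to $S_1[2]\oplus S_3$. Thus $\mc B=\{S_1[2],S_3\}$. These are the simple objects of the wide subcategory found in \cite[Example 3.7(2)]{AC}.
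\end{exmp}

It remains to pass from the semibrick to a minimal approximation. This could be deduced from the theory of universal localization in \cite{AS1,Sch2}, but the direct argument is short.

\begin{prop}\label{tower}
Suppose that $\Gen T=\mc B^{\perp_1}$ for a semibrick $\mc B$ with $R\in\mc B^{\perp_0}$. Then $T$ is minimal and equivalent to $R_{\mc B}\oplus R_{\mc B}/R$.
\end{prop}

\begin{proof}
We build a chain $R=E_0\subseteq E_1\subseteq\cdots$. Given $E_n$, choose for each $B\in\mc B$ a basis $I_B$ of $\Ext^1_R(B,E_n)$ over the division ring $\End_RB$. Together these bases define an extension
\[
0\to E_n\to E_{n+1}\to\bigoplus_{B\in\mc B}B^{(I_B)}\to0 .
\]
Since $\mc B$ is a semibrick, the connecting map $\Hom_R(B,E_{n+1}/E_n)\to\Ext^1_R(B,E_n)$ is bijective for each $B\in\mc B$. Injectivity gives $\Hom_R(B,E_{n+1})=0$ by induction on $n$. Surjectivity shows that $\Ext^1_R(B,E_n)\to\Ext^1_R(B,E_{n+1})$ is zero. As $\Hom_R(B,-)$ and $\Ext^1_R(B,-)$ commute with direct limits, the union $E=\bigcup_nE_n$ lies in $\mc B^\perp\subseteq\Gen T$.

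The module $E/R$ is filtered by direct sums of modules from $\mc B$. Using Remark~\ref{basic}(1), we get
\begin{equation}\label{quot}
\Hom_R(E/R,\mc B^{\perp_0})=0\qquad\text{and}\qquad\Ext^1_R(E/R,\mc B^{\perp_1})=0 .
\end{equation}
So $E/R$ and $E$ lie both in $\Gen T$ and in ${}^{\perp_1}(\Gen T)$, and by (\ref{add}) the sequence $0\to R\to E\to E/R\to0$ is of the form (\ref{approx}). If $\theta\in\End_RE$ restricts to the identity on $R$, then $\theta-1$ factors through $E/R$, and (\ref{quot}) gives $\theta=1$. Thus $T$ is minimal.

Finally, (\ref{quot}) shows that $R\to E$ is the $\mc B^\perp$-reflection of $R$. It is therefore isomorphic to $R\to R_{\mc B}$, see Section~\ref{epi}.
\end{proof}

Proposition~\ref{tower}, applied to the semibrick of Construction~\ref{cons}, shows that $T$ is minimal when $P\neq\emptyset$. Together with Proposition~\ref{empty}, this proves the theorem of Angeleri H\"ugel and Cao.

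\begin{thm}[{\cite[Theorem 3.14]{AC}}]\label{main}
Let $Y$ be a branch module and $P\subseteq\mathbb X$. The tilting module $T_{(Y,P)}$ is minimal if and only if $P\neq\emptyset$.
\end{thm}

\begin{cro}[cf.~{\cite[Corollary 3.15]{AC}}]\label{loc}
For a large tilting module $T$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $T$ is minimal.
\item[\rm(ii)] $T$ is equivalent to $R_{\mc B}\oplus R_{\mc B}/R$ for a set $\mc B\subseteq\tube$ such that $R\to R_{\mc B}$ is injective.
\item[\rm(iii)] $T$ is equivalent to $R'\oplus R'/R$ for an injective pseudoflat ring epimorphism $R\to R'$.
\end{itemize}
In {\rm(ii)}, one can take $\mc B$ to be a semibrick.
\end{cro}

\begin{proof}
If (i) holds, then $P\neq\emptyset$, and (ii) follows from Construction~\ref{cons} and Proposition~\ref{tower}. Statement (ii) implies (iii) since universal localizations are pseudoflat. In the situation of (iii), every $R$-linear endomorphism of $R'$ is $R'$-linear, hence determined by its value at $1$. So $R\to R'$ is left minimal, which gives (i).
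\end{proof}

\subsection{Minimal cotilting modules}

We now translate Theorem~\ref{main} by duality. In this subsection, $\tube$ refers to left modules. The Pr\"ufer modules and the generic module lie in $\tube^{\perp_1}$, while the adic modules do not. We use two further known facts.

First, $DT_{(Y,\emptyset)}$ is equivalent to the direct sum of a finite dimensional module, the generic module and Pr\"ufer modules, see \cite{BK} and \cite[Appendix]{AS2}. Second, every cotilting module is pure-injective \cite{Ba}. Over $R$, it is therefore the pure-injective envelope of a direct sum of indecomposable modules, each of which is finite dimensional, Pr\"ufer, adic or generic, see \cite[Chapter 8]{JL}.

\begin{thm}[{\cite[Theorem 3.16]{AC}}]\label{main2}
A large cotilting module $C$ is minimal if and only if some direct summand of $C$ is an adic module.
\end{thm}

\begin{proof}
By Theorems~\ref{known}(2) and~\ref{main}, we have $\Prod C=\Prod DT_{(Y,P)}$ for some pair $(Y,P)$, and $C$ is minimal if and only if $P\neq\emptyset$.

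Observe that if $N$ is finite dimensional and $Z\in\tube^{\perp_1}$, then $\Prod(N\oplus Z)$ contains no adic module. Indeed, an adic module has a local endomorphism ring, so it would be a summand of a power $N^I\in\Add N$ or of a power $Z^I\in\tube^{\perp_1}$, and both are impossible. In particular, $C$ has no adic summand when $P=\emptyset$.

Conversely, suppose that $C$ has no adic summand. Since $\Ext^1_R(C,C)=0$, only finitely many isomorphism classes of finite dimensional indecomposable modules occur as summands of $C$ \cite{Bo}. The pure-injective envelope of a direct sum of pure-injective modules is a summand of their product, so $C\in\Prod(N\oplus Z)$ with $N$ and $Z$ as above. Thus $\Prod C$ contains no adic module. As it contains $D(S[\infty])$ for all $S\in\mc U$, we conclude that $\mc U=\emptyset$, that is, $P=\emptyset$.
\end{proof}

\end{document}
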